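\documentclass[12pt]{amsart}

\usepackage{amsmath,amsthm,amssymb}
\usepackage{a4wide}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\renewcommand{\theenumi}{\roman{enumi}}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\g}[1]{\mathfrak{#1}}
\newcommand{\SU}[1]{\mathsf{SU}(#1)}
\newcommand{\SO}[1]{\mathsf{SO}(#1)}
\newcommand{\Sph}[1]{\mathsf{S}^{#1}}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\Exp}{Exp}
\DeclareMathOperator{\id}{id}

\begin{document}
\title[Symmetry of spaces with polar isotropy]{On the symmetry of compact homogeneous spaces with polar isotropy}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short geometric proof of a theorem of D\'{\i}az-Ramos, Dom\'{\i}nguez-V\'{a}zquez and Kollross: a compact simply connected homogeneous space with polar isotropy action is symmetric, apart from factors on which this action is trivial. The proof uses no classification, and the transitive group need not be semisimple.
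\end{abstract}

\maketitle

\section{Introduction}
\label{sect:Intro}

A maximal flat through a point of a symmetric space crosses every orbit of the isotropy group of that point, always at a right angle. It is natural to ask whether this phenomenon singles out the symmetric spaces among the homogeneous ones.

An isometric action is called \emph{polar} if it admits a \emph{section}, that is, a connected closed embedded submanifold which meets every orbit and is perpendicular to the orbits at each of its points. The \emph{isotropy action} of a homogeneous space $G/H$ is the action of $H$ by left translations. D\'{\i}az-Ramos, Dom\'{\i}nguez-V\'{a}zquez and Kollross answered the above question for compact semisimple groups in~\cite[Thm.~1.1]{ddk}, and asked for a conceptual or geometric proof~\cite[\S6]{ddk}. In this article we give such a proof of their theorem, in the following form.

\begin{theorem}\label{th:main}
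Let $G$ be a compact connected Lie group and $H$ a closed connected subgroup such that $M=G/H$ is simply connected. Fix any $G$-invariant Riemannian metric on~$M$.
\begin{enumerate}
\item If the isotropy action is polar, then every de Rham factor of $M$ on which $H$ acts non-trivially is symmetric. If, moreover, $H$ lies in no proper closed normal subgroup of $G$, then $M$ is symmetric.
\item Conversely, if $M$ is symmetric and $G$ induces the identity component of its isometry group, then the isotropy action is polar.
\end{enumerate}
\end{theorem}

In~\cite{ddk} the group $G$ is simply connected and semisimple, $H$ is non-trivial and proper, and the result is phrased as an equivalence. That phrasing has to be read with two conventions. First, the proof given there concerns pairs $(G,H)$ which are indecomposable, i.e.\ not direct products. These satisfy the last hypothesis of~(i), for otherwise $H$ would project trivially to a simple factor of $G$, which would split off. Second, the converse is the classical fact~(ii). Without either convention the equivalence fails, see Remark~\ref{rm:sharp}.

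The proof in~\cite{ddk} rests on the work of Kollross and Podest\`a~\cite{kp}, who settled the case of simple $G$ and listed the pairs with polar isotropy representation, building on the classification of polar representations~\cite{dadok,bergmann}. The remaining non-symmetric spaces on the list are then excluded by computing slice representations. We use none of this. We show that, for irreducible $M$, a section is a flat torus, a sphere or a real projective space. It follows that conjugate points recur periodically, and that an open set of geodesics are orbits along which a Killing field has locally maximal length. A Fourier expansion of Jacobi fields turns these two facts into $\nabla R=0$.

Several steps have antecedents. The closest one is Di Scala's theorem~\cite{discala}, extending~\cite[Thm.~3]{kp}, which deduces local symmetry of $M$ when the section is assumed to be compact and locally symmetric; for flat sections see also~\cite{hptt,eo}. The idea of controlling holonomy through Killing fields goes back to Kostant~\cite{kostant} and, in the presence of flats, to Eschenburg and Olmos~\cite{eo}. Lemma~\ref{lm:reflection} is essentially an easy case of Nikolayevsky's theorem on totally geodesic hypersurfaces~\cite{nikolayevsky}. Killing fields whose length is maximal at a given point are the $\delta$-vectors of Berestovskii and Nikonorov~\cite{bn}. The Jacobi equation with constant coefficients was studied by Chavel and by Ziller~\cite{ziller}; their conjectures relating conjugate points to symmetry are addressed in~\cite{gn,jacobi}. We do not rely on these results. Besides textbook material, we quote only the basic facts (P1) and (P2) below.
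\medskip

The plan is as follows. In \S\ref{sect:Prelim} we prove three lemmas on polar representations and Killing fields. In \S\ref{sect:irred} we study the sections and the geodesics of an irreducible space. In \S\ref{sect:Jacobi} we analyze the Jacobi equation and deduce Theorem~\ref{th:main}. Two questions are left for \S\ref{sect:open}.

\section{Preliminaries}
\label{sect:Prelim}

The following facts belong to the foundations of the theory and involve no classification; see~\cite{pt1} and~\cite[Chs.~5,~6]{pt}.

\begin{itemize}
\item[(P1)] A section $\Sigma$ of a polar action of a compact group $H$ is totally geodesic. For $q\in\Sigma$, the slice representation of the identity component of $H_q$ on the normal space of the orbit $Hq$ is polar with section $T_q\Sigma$.
\item[(P2)] Let $V$ be a polar representation of a compact connected group $K$, with section $\g a$, and let $W$ be the group induced on $\g a$ by its normalizer in $K$. Then $Ku\cap\g a=Wu$ for $u\in\g a$. The group $W$ is finite and generated by reflections. A vector $v\in\g a$ satisfies $\g kv=\g a^\perp$ if and only if it lies on no \emph{mirror}, i.e.\ on no fixed hyperplane of a reflection in~$W$. Such vectors and their $K$-translates are called \emph{regular}; they form an open dense subset of~$V$.
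\end{itemize}

The next lemma is also known, cf.~\cite[Thm.~4]{dadok} and~\cite[Ch.~6]{pt}.

\begin{lemma}\label{lm:polar}
In the situation of \textup{(P2)} we have:
\begin{enumerate}
\item $\g k$ is spanned by elements which annihilate $\g a$ or a mirror.
\item If $V=V_1\oplus V_2$ is a $K$-invariant orthogonal splitting, then $\g a=(\g a\cap V_1)\oplus(\g a\cap V_2)$, and every $K$-invariant polynomial $f$ satisfies $f(kv_1+v_2)=f(v_1+v_2)$ for $k\in K$, $v_i\in V_i$.
\item Every $W$-invariant orthogonal splitting $\g a=\g a_1\oplus\g a_2$ arises as in \textup{(ii)}.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $v\in\g a$ be regular.

(i) For $X,Y\in\g k$ and $u,w\in\g a$, the equation $\langle[X,Y]u,w\rangle=0$ reads $\langle Xu,Yw\rangle=\langle Xw,Yu\rangle$. Hence the stabilizer $\g k_v$ annihilates $\g a$, and the maps $Xv\mapsto Xu$, $u\in\g a$, are well-defined commuting symmetric endomorphisms of $\g a^\perp$. Choose a basis of common eigenvectors $X_jv$, so that $X_ju=\alpha_j(u)X_jv$ with non-zero linear forms $\alpha_j$ on~$\g a$. The hyperplane $\ker\alpha_j$ is annihilated by $\g k_v\oplus\R X_j$, so it contains no regular vector and is a mirror. Finally, $\g k_v$ and the $X_j$ span $\g k$.

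(ii) Write $v=v_1+v_2$. Since $\langle Xv,v_1\rangle=\langle Xv_1,v_1\rangle=0$ for all $X\in\g k$, we have $v_1\in\g a$. Regular vectors span $\g a$, so $\g a$ splits. Moreover $Xv_1\in\g a^\perp=\g kv$, whence $df_v(Xv_1)=0$ for all $X\in\g k$. By equivariance and density this holds for all $v\in V$, and the claim follows because $K$ is connected.

(iii) Let $u\in\g a_1$. The critical points of $\langle\,\cdot\,,v\rangle$ on $Ku$ are orthogonal to $\g kv$, so they lie in $Wu$. Thus $\max_{k\in K}\langle ku,v\rangle=\max_{w\in W}\langle wu,v\rangle$, and by continuity this is true for all $v\in\g a$. The right-hand side vanishes for all $v\in\g a_2$. Therefore $K\g a_1\perp K\g a_2$, and we let $V_i$ be the span of $K\g a_i$.
\end{proof}

\begin{lemma}[Kostant]\label{lm:kostant}
Let $N$ be a connected complete Riemannian manifold with irreducible universal cover, and let $\g l$ be a Lie algebra of Killing fields spanning every tangent space. Then, for each $x\in N$, the operators $(\nabla Y)_x$, $Y\in\g l$, act irreducibly on $T_xN$.
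\end{lemma}

\begin{proof}
We may assume that $N$ is simply connected. Then the transitive group generated by $\g l$ has connected isotropy at $x$, which acts infinitesimally by the $(\nabla Y)_x$ with $Y(x)=0$. So a subspace invariant under all $(\nabla Y)_x$ extends to an invariant distribution, which is preserved by all $\nabla Y$. It is parallel, because $\nabla_Y\xi=[Y,\xi]+\nabla_\xi Y$, and hence trivial.
\end{proof}

\begin{lemma}\label{lm:reflection}
Let $N$ be a compact connected homogeneous Riemannian manifold of dimension $k\ge2$ with irreducible universal cover. If an isometry $\sigma$ fixes a point and its differential there is a hyperplane reflection, then $N$ is a round sphere or real projective space.
\end{lemma}

\begin{proof}
The involution $\sigma$ fixes a compact hypersurface $F$ pointwise. Every Killing field is the sum of an even and an odd one with respect to $\sigma$. Let $x\in F$, let $n$ be a unit normal at~$x$, and put $(n\wedge u)w=\langle n,w\rangle u-\langle u,w\rangle n$. Since $\nabla Y$ is skew-symmetric, at $x$ we have
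\[
\nabla_nY=0\quad\text{for even }Y,\qquad
Y(x)\in\R n\ \text{ and }\ \nabla Y=n\wedge\nabla_nY\quad\text{for odd }Y.
\]
By homogeneity some odd $Y_0$ does not vanish identically on $F$. Choose $x$ to be a maximum point of $|Y_0|$ on $F$. Then $\langle\nabla_uY_0,n\rangle=0$ for all $u\in T_xF$, so $(\nabla Y_0)_x=0$.

Let $\g i\subseteq\g{so}(T_xN)$ be the full isotropy algebra and $U=\{u\in T_xN\mid n\wedge u\in\g i\}$; note that $n\in U$. An odd field can be made to vanish at $x$ by subtracting a multiple of $Y_0$. Hence $\nabla_nY\in U$ for every Killing field $Y$. As $n\wedge U$ generates $\g{so}(U)$, the isotropy group contains $\SO U$, and moving $n$ by this group gives $\nabla_uY\in U$ for all $u\in U$. By Lemma~\ref{lm:kostant}, $U=T_xN$. Thus $N$ has constant curvature, which is non-zero by irreducibility and not negative by Bochner's theorem on Killing fields.

Write $N=\Sph k/\Gamma$ and lift $\sigma$ to a reflection $\rho$ of $\Sph k$; it normalizes $\Gamma$. For $\delta\in\Gamma$, the element $\rho\cdot\delta\rho\delta^{-1}\in\Gamma$ is a product of two reflections. It has a fixed point since $k\geq2$, so it is trivial. Hence $\Gamma$ acts freely on the two unit vectors reversed by $\rho$. It therefore has order at most two, and $\Gamma\subseteq\{\pm\id\}$.
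\end{proof}

\section{Irreducible spaces with polar isotropy}
\label{sect:irred}

Throughout this section $M=G/H$ is as in Theorem~\ref{th:main}. We assume that $M$ is irreducible and that $H$ acts non-trivially and polarly, with section $\Sigma$. We regard the elements of $\g g$ as Killing fields. The section contains the fixed point $p=eH$. We put $V=T_pM$ and $\g a=T_p\Sigma$, and let $W$ be the group given by (P2) for $K=H$. Note that an element of $H_q$ which preserves $T_q\Sigma$ preserves $\Sigma=\exp_q(T_q\Sigma)$.

\begin{proposition}\label{prop:section}
Either $\Sigma$ is a flat torus and $H$ acts irreducibly on $V$, or $\Sigma$ is a round sphere or real projective space of dimension at least two.
\end{proposition}

\begin{proof}
As $\Sigma$ is totally geodesic, the tangential part $X^\top$ of any $X\in\g g$ is a Killing field of~$\Sigma$. These fields span all tangent spaces, so the compact manifold $\Sigma$ is homogeneous.

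We claim that there is no non-trivial orthogonal splitting $\g a=\g a_1\oplus\g a_2$ which is invariant under $W$ and under $(\nabla Y)_p$ for all Killing fields $Y$ of $\Sigma$. Indeed, let $V=V_1\oplus V_2$ be the corresponding splitting from Lemma~\ref{lm:polar}~(iii). Given $v_i\in V_i$, choose $h\in H$ with $h(v_1+v_2)\in\g a$. Then $hv_i\in\g a_i$, and for all $X\in\g g$ we get
\[
\langle\nabla_{v_1}X,v_2\rangle=\langle\nabla_{hv_1}(\Ad_hX)^\top,hv_2\rangle=0.
\]
This contradicts Lemma~\ref{lm:kostant}.

The de Rham decomposition of the universal cover $\tilde\Sigma$ gives a splitting of $\g a$ which is invariant under all $(\nabla Y)_p$. The group $W$ preserves the Euclidean summand and permutes the others. These have dimension at least two, so a reflection fixes a non-zero vector in each of them and hence preserves each of them. By the claim, $\tilde\Sigma$ is flat, or irreducible of dimension at least two.

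If $\Sigma$ is flat, its Killing fields are parallel by Bochner's theorem. So $\Sigma$ is a torus, and $V$ is irreducible by the claim and Lemma~\ref{lm:polar}~(ii). Otherwise Lemma~\ref{lm:reflection} applies: since $H$ acts non-trivially, $0$ is not regular, and so $W$ contains a reflection.
\end{proof}

We write $\gamma_v$ for the geodesic with initial velocity $v$.

\begin{proposition}\label{prop:conjugate}
Let $v\in V$ be regular. A Jacobi field $J$ along $\gamma_v$ with $J(0)=J(T)=0$ also satisfies $J(-T)=0$.
\end{proposition}

\begin{proof}
We may assume $v\in\g a$. Since $V=\g a\oplus\g hv$, we have $J=J_1+X\circ\gamma_v$, where $J_1$ is a Jacobi field of $\Sigma$ with $J_1(0)=0$, and $X\in\g h$. The summands are orthogonal, so both vanish at $T$. As $\Sigma$ has constant curvature, $J_1(-T)=0$.

Let $q=\gamma_v(T)$. It remains to show that every $X\in\g h_q$ vanishes at $\gamma_v(-T)$. We apply Lemma~\ref{lm:polar}~(i) to the slice representation at $q$. If $X$ annihilates $T_q\Sigma$, it vanishes on $\Sigma$. So we may assume that $X$ annihilates a mirror $\ell\subset T_q\Sigma$, whose reflection is induced by some $h\in H_q$. Then $X$ vanishes on $\exp_q\ell$, and it suffices to prove $\gamma_v(-T)\in\exp_q\ell$.

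Lift $\gamma_v$ to a geodesic $\tilde\gamma$ of $\tilde\Sigma$, and lift $h|_\Sigma$ to the reflection $\rho$ fixing $\tilde\gamma(T)$. The fixed set $F$ of $\rho$ projects onto $\exp_q\ell$. Since $hp=p$, the points $o=\tilde\gamma(0)$ and $\rho(o)$ both lie over $p$. If $\tilde\Sigma$ is a sphere, then $\rho(o)=\pm o$. Hence $\rho$ commutes with the geodesic symmetry at $o$, and $\tilde\gamma(-T)\in F$. If $\tilde\Sigma$ is Euclidean, take $o$ as the origin, so that $\rho(o)$ is a lattice vector. The affine hyperplane $F$ contains $\tilde\gamma(T)$ and $\frac12\rho(o)$. It therefore contains $\rho(o)-\tilde\gamma(T)$, which lies over $\gamma_v(-T)$.
\end{proof}

Call a unit vector $v\in T_xM$ \emph{extremal} if $v=Z(x)$ for a Killing field $Z$ whose length has a local maximum at $x$.

\begin{proposition}\label{prop:extremal}
The extremal vectors contain a non-empty open subset of the unit sphere of~$V$.
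\end{proposition}

\begin{example}
The following case is a guide to the proof. For the round sphere $\Sph{2n+1}=\SU{n+1}/\SU n$, $n\ge2$, the sections are $2$-spheres and $V=\C^n\oplus\R$. The Killing field $Z(z)=(-z_1,z_0,0,\dots,0)$ belongs to the larger summand. Its length is maximal on a great $3$-sphere, along which its angle with the Hopf field takes all values. So the conjugates of this one field show that every unit vector is extremal.
\end{example}

\begin{proof}[Proof of Proposition~\ref{prop:extremal}]
Fix an $\Ad_G$-invariant inner product $Q$ on $\g g$ and identify $V$ with $\g h^\perp$. The metric on $V$ is $Q(P\,\cdot\,,\cdot\,)$ for a positive symmetric operator $P$ commuting with $H$. Decompose $V=V_1\oplus\dots\oplus V_r$ orthogonally into irreducible modules on which $P$ is scalar, with $V_1$ of largest dimension. Since $H$ is connected and acts non-trivially, $V_1$ is a non-trivial module. Scale $Q$ so that $P=\id$ on $V_1$.

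If $r=1$, every $Z\in V$ satisfies $|Z(gp)|^2\le Q(\Ad_g^{-1}Z,\Ad_g^{-1}Z)=|Z(p)|^2$, and we are done. By Proposition~\ref{prop:section} we may thus assume that $\Sigma$ is a sphere or a projective space. Every geodesic of $M$ is congruent to one in $\Sigma$, so the geodesic flow $\phi_t$ on the unit tangent bundle $SM$ is periodic. Hence the compact group $G\times\Sph1$ acts on $SM$, and we give $SM$ an invariant metric.

\smallskip
\textit{Step 1: $[V_1,V_j]\subseteq V_1$ for $j\neq1$.}
\smallskip

First, $Q([V_1,V_j],\g h)=Q(V_1,[V_j,\g h])=0$. Let subscripts denote components in the $V_i$. For $l\ne1,j$, the polynomial $Q([x_1,x_j],x_l)$ in $x\in V$ is $H$-invariant. By Lemma~\ref{lm:polar}~(ii) it is an invariant linear form in $x_1$ alone, so it vanishes. Likewise, $|[x_1,x_j]_j|^2$ is invariant in $x_1$ alone. For fixed $x_j\neq0$, the linear map $x_1\mapsto[x_1,x_j]_j$ is therefore zero or injective. Its image is orthogonal to $x_j$ and $\dim V_j\le\dim V_1$, so it is zero.

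\smallskip
Fix a unit vector $v\in V_1$, and denote it by $Z$ when it is viewed as an element of $\g g$.

\smallskip
\textit{Step 2: $\phi_t(c)=\Exp(tZ)c$ for all $c$ in a normal slice $C$ at $v$ to the orbit $Gv\subseteq SM$.}
\smallskip

Define the momentum map $\Phi\colon SM\to\g g$ by $Q(\Phi(w),X)=\langle w,X\rangle$. It is $G$-equivariant and constant along $\phi_t$, and $\Phi(x)=Px$ for unit vectors $x\in V$. For such an $x$, lift $\gamma_x$ to a curve $g_x(t)$ in $G$ with $g_x(0)=e$ and $x(t):=g_x(t)^{-1}g_x'(t)\in V$. Then $\phi_t(x)=g_x(t)x(t)$, and the constancy of $\Ad_{g_x(t)}Px(t)$ gives the Euler equation
\[
Px'=[Px,x].
\]
The vector $v$ is a stationary solution, so $g_v(t)=\Exp(tZ)$. The linearization at $v$ is $Pu'=Au$, where $Au=[Pu-u,v]$. By Step~1, $A$ maps $V$ into $V_1$, and it vanishes on $V_1$. So the linearized flow is $u\mapsto u+tAu$.

Now $\psi_t=\Exp(-tZ)\circ\phi_t$ is an isometry of $SM$ which fixes $v$ and preserves $Gv$. Differentiating $\psi_t(x)=\Exp(-tZ)g_x(t)x(t)$ at $x=v$, we obtain
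\[
d\psi_t(u)\equiv u+tAu \mod T_v(Gv)\qquad\text{for } u\in V,\ u\perp v.
\]
The left-hand side is bounded in $t$, so $Au\equiv0$. These vectors $u$ span $T_v(SM)$ modulo $T_v(Gv)$. Hence $d\psi_t$ is the identity on the normal space of $Gv$ at $v$, and $\psi_t$ fixes pointwise the exponential image $C$ of a small open ball in this space.

\smallskip
\textit{Step 3: if $C$ is small enough, the open set $GC$ consists of extremal vectors.}
\smallskip

Let $c\in C$. By Step~2, $c$ is the value of $Z$ at its foot point, and $\Ad_{\Exp(tZ)}\Phi(c)=\Phi(c)$. Thus $\Phi(c)-Z$ commutes with $Z$, which means that it is normal at $Z$ to the adjoint orbit $\Ad_GZ$. If $C$ is small, this normal vector is short, because $\Phi(v)=Z$. Then $Z$ is the point of the compact submanifold $\Ad_GZ$ nearest to $\Phi(c)$. As the orbit lies in a sphere about the origin, we get
\[
\langle gc,Z\rangle=Q(\Phi(c),\Ad_g^{-1}Z)\le Q(\Phi(c),Z)=1\qquad\text{for all } g\in G,\ c\in C.
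\]
Near the foot point of any $c\in C$ the field $Z/|Z|$ takes values in $GC$, so $|Z|\le1$ there. Hence $c$ is extremal, and so are its $G$-translates.
\end{proof}

\section{Geodesics with parallel Jacobi operator}
\label{sect:Jacobi}

The last ingredient does not involve polar actions.

\begin{proposition}\label{prop:jacobi}
Let $v\in T_pM$ be an extremal vector of a complete Riemannian manifold~$M$. Assume that, for every $T>0$, each Jacobi field along $\gamma_v$ which vanishes at $0$ and $T$ also vanishes at $-T$. Then $(\nabla_vR)(\,\cdot\,,v)v=0$.
\end{proposition}

\begin{proof}
Let $Z$ be a Killing field as in the definition of extremal vectors. Put
\[
D=(\nabla Z)_p,\qquad R_v=R(\,\cdot\,,v)v,\qquad B=R_v+D^2.
\]
The function $\frac12|Z|^2$ has gradient $-\nabla_ZZ$, and its Hessian at $p$ is $-B$. So $\gamma_v$ is an orbit of~$Z$, and $B\ge0$. Use the flow of $Z$ to identify vector fields along $\gamma_v$ with curves $y$ in $T_pM$. The covariant derivative becomes $y'+Dy$, and the Jacobi operator becomes the constant $R_v$. Hence $(\nabla_vR)(\,\cdot\,,v)v=[D,R_v]=[D,B]$, and the Jacobi equation is
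\begin{equation}\label{eq:jacobi}
y''+2Dy'+By=0.
\end{equation}
Complexify $T_pM$, using the Hermitian extension of the metric. Let $E$ be the orthogonal complement of the span of all common eigenvectors of $D$ and $B$. It is invariant under both operators, and it suffices to prove $E=0$. Suppose $E\neq0$, and consider only $E$-valued curves from now on.

On $E$ the operator $R_v=B-D^2$ is non-negative. It is non-zero, for otherwise $B=D^2$ and $D$ would have a common eigenvector in $E$. So some eigenvector $z_0\in E$ of $D$ has $\langle R_vz_0,z_0\rangle>0$. For large $T$, the index form
\[
I_T(y)=\int_0^T\bigl(|y'+Dy|^2-\langle R_vy,y\rangle\bigr)\,dt
\]
is negative on $\sin(\pi t/T)\,e^{-tD}z_0$. By Jacobi's criterion there is a smallest $T>0$ for which the space $\mathcal Y$ of solutions of~\eqref{eq:jacobi} with $y(0)=y(T)=0$ is non-zero. For this $T$, the same criterion says that $I_T\ge0$ on curves vanishing at $0$ and $T$, with equality only on $\mathcal Y$.

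By hypothesis, the shift $y(t)\mapsto y(t-T)$ preserves $\mathcal Y$. Let $y\in\mathcal Y$ be an eigenvector. The energy $|y'|^2+\langle By,y\rangle$ is a positive constant, so the eigenvalue has modulus one. Thus $e^{-i\theta t}y(t)$ is $T$-periodic for some $\theta\in\R$, and there is a Fourier expansion
\[
y(t)=\sum_{\omega\in\theta+\kappa\mathbb Z}e^{i\omega t}z_\omega,\qquad \kappa=2\pi/T,\quad z_\omega\in E.
\]
By~\eqref{eq:jacobi} we have $L(\omega)z_\omega=0$, where $L(s)=s^2-2isD-B$ is Hermitian for real $s$. In particular, the sum is finite.

We claim that $L(\omega)z=L(\eta)z=0$ for some non-zero $z\in E$ and some real $\omega\ne\eta$. Since $y(0)=0$, the sum has at least two non-zero terms. If it has exactly two, their coefficients are opposite and the claim holds. Otherwise $z=z_\omega$ is non-zero for some $\omega$ with $|\omega|\ge\kappa$. Choose $\eta=\omega\pm\kappa$ in the closed interval between $0$ and $\omega$. The function $f(s)=\langle L(s)z,z\rangle$ is convex, with $f(\omega)=0$ and $f(0)=-\langle Bz,z\rangle\le0$. Hence $f(\eta)\le0$. The curve $\tilde y(t)=(e^{i\omega t}-e^{i\eta t})z$ vanishes at $0$ and $T$, and
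\[
I_T(\tilde y)=T\bigl(f(\omega)+f(\eta)\bigr)\le0.
\]
So $\tilde y$ solves~\eqref{eq:jacobi}, and the claim follows.

Subtracting the two equations of the claim gives $2iDz=(\omega+\eta)z$. Then $L(\omega)z=0$ shows that $z$ is an eigenvector of $B$ as well. This contradicts the definition of $E$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:main}]
(i) Suppose first that $M$ is irreducible and that $H$ acts non-trivially. By Propositions~\ref{prop:conjugate}, \ref{prop:extremal} and~\ref{prop:jacobi}, the homogeneous polynomial $v\mapsto(\nabla_vR)(\,\cdot\,,v)v$ vanishes on a non-empty open subset of the unit sphere of $T_pM$, and hence identically. Since $M$ is homogeneous, the Jacobi operator is parallel along every geodesic. Jacobi fields with $J(0)=0$ therefore satisfy $|J(-t)|=|J(t)|$, which says that the local geodesic symmetries are isometries. Being complete and simply connected, $M$ is symmetric.

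In general, let $M=M_1\times\dots\times M_s$ be the de Rham decomposition. There is no Euclidean factor, and the connected group $G$ acts factorwise. Identify $M_i$ with its leaf through $p$. The stabilizer $G_i$ of this leaf is compact, contains $H$ and is transitive on $M_i$. It is connected because $H$ and $M_i=G_i/H$ are. By Lemma~\ref{lm:polar}~(ii), a section $\Sigma=\exp_p\g a$ is the product of the sets $\exp_p(\g a\cap T_pM_i)=\Sigma\cap M_i$. So $\Sigma\cap M_i$ is connected. As an intersection of closed embedded totally geodesic submanifolds it is again such a submanifold, and thus it is a section for the $H$-action on $M_i$. By the previous paragraph, $M_i$ is symmetric unless $H$ acts trivially on it. In that case $H$ lies in the kernel of the $G$-action on the factor $M_i$, which is a proper closed normal subgroup.

(ii) A maximal flat $\Sigma$ through $p$ is an embedded torus which meets all $H$-orbits~\cite[Ch.~V, \S6]{helgason}. For $X\in\g h$, the Killing field $X^\top$ of this flat torus is parallel and vanishes at~$p$. So it is zero, and $\Sigma$ is a section.
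\end{proof}

\begin{remark}\label{rm:sharp}
Both provisos in Theorem~\ref{th:main} are needed, even when $G$ is simply connected and semisimple and $H$ is non-trivial and proper. For~(i), take $G=\SU2\times\SU2$ and $H=\mathsf U(1)\times\{e\}$. The product of a round $\Sph2$ and a non-round Berger sphere $\Sph3$ is not symmetric, but the isotropy action is polar with section $\Sph1\times\Sph3$. For~(ii), let $G=\SU2^3$ act on the symmetric space $\SU2\times\SU2$ by $(a,b,c)(x,y)=(axc^{-1},byc^{-1})$. The isotropy representation $\R^3\oplus\R^3$ has the invariant polynomial $\langle v_1,v_2\rangle$, so it is not polar by Lemma~\ref{lm:polar}~(ii). A similar example appears in~\cite[Rem.~3.5]{ddk}.
\end{remark}

\section{Open questions}\label{sect:open}

The non-compact version of Theorem~\ref{th:main}, proposed in~\cite[\S6]{ddk}, is not settled by our argument. Compactness enters in Lemma~\ref{lm:reflection} and in Propositions~\ref{prop:section} and~\ref{prop:extremal}. Moreover, a space of negative curvature and dimension at least two has no extremal vectors, so one would need a substitute for Proposition~\ref{prop:jacobi}.

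One may also ask whether the proof can be adapted to sections which are only immersed. The proof of Proposition~\ref{prop:section} would then have to be carried out without knowing in advance that $\Sigma$ is compact.

\end{document}
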